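\documentclass[12pt]{amsart}
\usepackage{amssymb,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\umu}{\underline{\smash{\mu}}}
\newcommand{\lpp}{(\!(}
\newcommand{\rpp}{)\!)}
\newcommand{\lbb}{\llbracket}
\newcommand{\rbb}{\rrbracket}
\newcommand{\ol}{\overline}
\newcommand{\defn}[1]{\textit{#1}}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}
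\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\title{Limits of tensors from their slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bik, Draisma, Eggermont and Snowden proved that each point in the image closure of a map of $\GL$-varieties is a limit along a curve, with pole order bounded independently of the point. We give a short, elementary proof. By a form of Newton's method, an arc whose image converges to a tensor $x$ can be replaced by one built from boundedly many slices of $x$. The problem then lives in a linear space of bounded dimension, where B\'ezout's theorem solves it. The argument gives explicit bounds, and shows that rank is at most polynomial in border rank for all the ranks those authors consider.
\end{abstract}

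\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a field of characteristic zero. Many varieties of tensors are defined as the closure of the image of a polynomial map that makes sense in every dimension. In any one dimension, points of the closure can be reached along curves in the source. It is much less clear that the complexity of these curves stays bounded as the dimension grows.

Bik, Draisma, Eggermont and Snowden \cite{bdes2} showed that it does. Their proof starts from the shift, decomposition and Chevalley theorems of \cite{bdes1}. It extends the first of these to pairs of codimension one, and reaches general pairs by infinite dimensional blow-ups. Here we prove the theorem without any of this, replacing it by one lemma about Taylor expansions (Lemma~\ref{lem:step}).

\subsection{Application to de-bordering}

We begin with a consequence that needs no special language. Take $K$ algebraically closed and $d\ge1$. Let $Z(V)\subset\Sym^d(V)$ be Zariski closed subsets, one for each finite dimensional $V$, such that every linear map $V\to W$ sends $Z(V)$ into $Z(W)$. Write $rZ(V)$ for the set of sums of $r$ elements of $Z(V)$. Its members have \defn{$Z$-rank} $\le r$, and the members of its closure have \defn{border $Z$-rank} $\le r$. Waring rank, slice rank and strength all arise this way.

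\begin{theorem}\label{thm:forms}
There is a polynomial $\Phi$, depending only on $Z$, such that every $x\in\Sym^d(V)$ of border $Z$-rank $\le r$ has $Z$-rank $\le\Phi(r)$ and can be written as
\[
x=\lim_{t\to0}t^{-s}\bigl(z_1(t)+\cdots+z_r(t)\bigr)
\]
with $s\le 2^{\Phi(r)}$, where the $z_i(t)$ are $K\lbb t\rbb$-points of $Z(V)$.
\end{theorem}

With unspecified functions of $r$ as bounds, this is proved in \cite[\S8]{bdes2}.

\subsection{\texorpdfstring{$\GL$}{GL}-varieties}

The group $\GL=\bigcup_n\GL_n(K)$ acts on $\bV=\bigcup_nK^n$. Given a finite tuple $\umu$ of partitions, let $\bV_{\umu}$ be the direct sum of the corresponding Schur functors applied to $\bV$, and put $\bA^{\umu}=\Spec\Sym(\bV_{\umu})$. Following \cite{bdes1}, we call the reduced closed $\GL$-stable subschemes of these spaces \defn{affine $\GL$-varieties}, and their $\GL$-stable open subschemes \defn{quasi-affine $\GL$-varieties}. Morphisms are required to be equivariant.

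\subsection{Image closures}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\phi\colon Y\to X$ be a morphism of affine $\GL$-varieties, with $Y$ closed in $\bA^{\umu}$. There are integers $M$ and $N$ such that the following hold for every field extension $\Omega/K$ and every $\Omega$-point $x$ of $\ol{\im(\phi)}$.
\begin{enumerate}[\rm(a)]
\item There is a linear subspace $E\subset\bA^{\umu}_\Omega$ of dimension $\le M$ with $x\in\ol{\phi(Y_\Omega\cap E)}$.
\item There are a smooth irreducible curve $C$ over a finite extension $\Omega'$ of $\Omega$, a point $c\in C(\Omega')$, and a map $\gamma\colon C\setminus\{c\}\to Y$ such that $\phi\circ\gamma$ extends to $C$ with value $x$ at $c$, and every coordinate of $\gamma$ has a pole of order $\le N$ at $c$.
\end{enumerate}
\end{theorem}

Expanding $\gamma$ in a uniformizer $t$ at $c$ gives an $\Omega'\lpp t\rpp$-point $y(t)$ of $Y$ with
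\[
y(t)=t^{-N}y_{-N}+t^{-N+1}y_{-N+1}+\cdots,\qquad x=\lim_{t\to0}\phi(y(t)),
\]
where the $y_j$ are $\Omega'$-points of $\bA^{\umu}$. Thus (b) contains the uniformity theorem \cite[Theorems~1.5 and~7.1]{bdes2}. Part (a) appears to be new, as do the explicit values of $M$ and $N$ in \eqref{eq:bounds}. The limit theorem for quasi-affine varieties \cite[Theorem~6.6]{bdes2} is Corollary~\ref{cor:qa} below.

\subsection{Existence of curves}

Applying Theorem~\ref{thm:main} to an open immersion gives the other main theorem of that paper \cite[Theorems~1.3 and~5.1]{bdes2}.

\begin{theorem}\label{thm:curve}
Let $x$ be an $\Omega$-point of an irreducible quasi-affine $\GL$-variety $X$, and let $U\subset X$ be open and non-empty. Then some smooth irreducible curve over a finite extension of $\Omega$ maps to $X$ so as to pass through $x$ and meet $U$.
\end{theorem}

\subsection{Overview of the proof}

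\textit{The shortest Newton step.} Consider a finite set of one-variable polynomials over $K\lpp t\rpp$, closed under differentiation, and a point $u$. Each $f$ with $f'(u)\ne0$ proposes a Newton step $-f(u)/f'(u)$. If we take the step that is shortest in the $t$-adic metric, then by Taylor's formula none of the polynomials increases in absolute value.

\textit{Elimination.} The same is true when $u$ is a tensor. In this case we may freeze some indices of the chosen equation so that it becomes linear in $u$ up to terms involving proper slices of $u$. The Newton step then replaces $u$ by an expression in those slices and in slices of the other tensors present. Starting from $\phi(y)\equiv x\pmod t$, we eliminate in this way all the unknowns $y$, from the highest order down. What remains is a solution built from boundedly many slices of $x$, and such tuples form a space $E$ of bounded dimension.

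\textit{Uniformity.} Inside $E$, B\'ezout's theorem supplies a curve with poles of order $\le N$. So a point that is a limit with any bound on the poles is a limit with the bound $N$. This applies to every finite dimensional truncation of $x$, and an ultraproduct passes from the truncations to $x$.

\subsection{Connections to other work}

Solving for a tensor in terms of its slices, where a derivative of an exact equation is non-zero, is the central idea of Draisma's noetherianity proof \cite{draisma}. It was developed further in \cite{bde,bdes1}. Bik, Draisma, Lampert and Ziegler \cite{bdlz} used it to show that a form of low border strength is a polynomial in a few linear combinations of its derivatives. They also obtained polynomial de-bordering for strength and partition rank, with much better exponents than ours. Our contribution is a version of this idea for equations that hold only approximately.

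The quantity we minimize is modeled on the invariant $\epsilon(f)$ from the theory of key polynomials \cite{ns}. Bounding pole order by degree, as in Lemma~\ref{lem:bezout}, goes back to Lehmkuhl and Lickteig \cite{ll}. Ultraproducts were used for related uniformity questions in \cite{ess}, and the spanning argument in \S\ref{s:deborder} is a variant of the interpolation in \cite[\S8]{bdes2}.

The recent paper \cite{bdes3} takes the limit theorem as an input and deduces a strong form of unirationality. We do not reprove that result, nor the theorems on pairs in \cite[\S\S3--4]{bdes2}, which our argument bypasses.

\subsection{Notation}

We write $I=\{1,2,\ldots\}$ and $[d]=\{1,\ldots,d\}$, and $\fS_d$ for the symmetric group. Elements of $I^d$ are regarded as maps $[d]\to I$, and juxtaposition of maps denotes composition. Curves are of finite type over a field.

\section{Background: \texorpdfstring{$\GL$}{GL}-varieties in coordinates}

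\subsection{Tensors and slices}

A \defn{tensor of order $d$} over a commutative ring $F$ is a function $u\colon I^d\to F$; tensors of order $0$ are scalars. The group $\fS_d$ acts on the left by $(\sigma u)(i)=u(i\sigma)$. For a finite set $J\subset I$, a \defn{$J$-slice} of $u$ is a tensor obtained by fixing some arguments of $u$, possibly none, at values in $J$. The slice is \defn{proper} if at least one argument is fixed. There are at most $(|J|+1)^d$ $J$-slices. For a tuple $x$ of tensors, $x_J$ denotes the list of all $J$-slices of its members.

\subsection{Tensor polynomials}\label{ss:poly}

Take symbols $U_1,\ldots,U_k$ of orders $d_1,\ldots,d_k$ and a finite ordered set $A$. Introduce a commuting variable $U_{a,S}$ for each $a$ and each injection $S\colon[d_a]\to A$. A \defn{tensor polynomial} on $A$ is a linear combination $f$ of monomials $U_{a_1,S_1}\cdots U_{a_r,S_r}$ in which the images of $S_1,\ldots,S_r$ are disjoint and cover $A$. Its \defn{order} is $|A|$, and its \defn{degree} is its degree as a polynomial. Its value at tensors $u=(u_1,\ldots,u_k)$ is the tensor $f(u)$ of order $|A|$ whose entry at $i\colon A\to I$ is obtained by substituting $u_a(iS)$ for $U_{a,S}$. A typical example is
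\[
f(u)(i_1,i_2,i_3)=u_1(i_1,i_3)u_2(i_2)-u_2(i_1)u_2(i_2)u_2(i_3).
\]
Substituting tensor polynomials for the symbols of $f$ gives a tensor polynomial of the same order as $f$.

For a list $\cG$ of $p$ tensors over a field $F$, let $\langle\cG\rangle_F$ be the set of values at $\cG$ of all tensor polynomials over $F$. Its part of order $d$ is spanned by permutations of tensor products of at most $d$ members of $\cG$, and so has dimension at most $d!\,(p+1)^d$. If $\cG$ is defined over a subfield $\Omega$, then $\langle\cG\rangle_F=F\otimes_\Omega\langle\cG\rangle_\Omega$ in each order.

\subsection{Equations and morphisms}

A \defn{tensor space} is a $\GL$-variety of the form
\[
T=\Spec\Sym(\bV^{\otimes d_1}\oplus\cdots\oplus\bV^{\otimes d_k}).
\]
Its $F$-points are tuples of tensors of orders $d_1,\ldots,d_k$. Schur functors are quotients of tensor powers, so each $\bA^{\umu}$ is a linear subspace of a tensor space.

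We use one theorem from the subject: \emph{descending chains of closed $\GL$-stable subsets of $T$ stabilize} \cite[Theorem~1]{draisma}. In the proof of Theorem~\ref{thm:main} it serves only to provide finitely many equations for $Y$, so it is not needed when $Y=\bA^{\umu}$. In \S\S\ref{s:curves}--\ref{s:deborder} we also use its standard consequence that a $\GL$-variety has finitely many irreducible components, each $\GL$-stable (see \cite{bdes1}).

\begin{proposition}\label{prop:coords}
Let $T$ and $T'$ be tensor spaces and let $Y\subset T$ be a closed $\GL$-subvariety. Then $Y$ is the zero set of finitely many tensor polynomials over $K$, and every morphism $\phi\colon Y\to T'$ is given by a tuple of tensor polynomials over $K$.
\end{proposition}

\begin{proof}
Let $v_1,v_2,\ldots$ be the standard basis of $\bV$, and let $\alpha\colon\bV^{\otimes d}\to K[T]$ be linear and equivariant. The element $f=\alpha(v_1\otimes\cdots\otimes v_d)$ has weight $(1^d,0,\ldots)$ for the diagonal torus, which says exactly that it is a tensor polynomial on $[d]$. By Zariski density, $\alpha$ commutes with all $n\times n$ matrices. Applying one that sends $v_a$ to $v_{i(a)}$ for $a\in[d]$, we find that $\alpha(v_{i(1)}\otimes\cdots\otimes v_{i(d)})$ is the function $u\mapsto f(u)(i)$.

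The representation $K[T]$ is a direct sum of Schur functors. Hence the ideal of $Y$ is a sum of images of maps $\alpha$ as above, and finitely many of these cut out $Y$ by the chain condition. By semisimplicity, the maps $\bV^{\otimes d}\to K[Y]$ that define $\phi$ lift to $K[T]$. This gives the second claim.
\end{proof}

\section{The elimination theorem}

\subsection{Statement of results}

In this section $F=L\lpp t\rpp$, where $L$ is a field of characteristic zero, and $\langle-\rangle$ means $\langle-\rangle_F$. Put $|a|=2^{-\ord_t(a)}$ for $a\in F$. Non-zero rational numbers have absolute value $1$. For a tensor $u$ over $F$, put $\|u\|=\sup_i|u(i)|$, and call $u$ \defn{bounded} if $\|u\|<\infty$. The supremum is then attained, because the valuation is discrete. Taking slices and evaluating tensor polynomials both preserve boundedness.

\begin{theorem}\label{thm:elim}
Let $D,k\ge1$. Let $x$ and $y$ be tuples, each of at most $k$ bounded tensors of order $\le D$. Let $\cP$ be a finite set of tensor polynomials over $F$ of order $\le D$ in symbols for $(x,y)$. Then there are a set $J\subset I$ with
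\[
|J|<\nu:=\bigl((D+1)!\,k\bigr)^{D^D}
\]
and a tuple $y'$ of tensors in $\langle x_J\rangle$, of the same orders as $y$, such that
\begin{equation}\label{eq:better}
\|f(x,y')\|\le\|f(x,y)\|\qquad\text{for all }f\in\cP.
\end{equation}
\end{theorem}

Note that \eqref{eq:better} preserves both exact equations and congruences modulo $t$.

\subsection{Eliminating one tensor}

The ring $\bQ[\fS_d]$ is a product of matrix algebras over $\bQ$. Its diagonal matrix units are idempotents $e$ with $eF[\fS_d]e=Fe$. There are at most $d!$ of them, and they sum to $1$. Call a tensor $u$ of order $d$ \defn{primitive} if $eu=u$ for one such $e$. Thus every bounded tensor of order $d$ is a sum of at most $d!$ bounded primitive ones.

\begin{lemma}\label{lem:step}
Let $u$ be a bounded primitive tensor of order $d\ge1$, and let $w$ be a finite tuple of bounded tensors. Let $\cP$ be a finite set of tensor polynomials of order $\le D$ in symbols for $(u,w)$. Then there are a set $J\subset I$ with $|J|<D$ and a tensor
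\[
u'\in\mathcal{R}_J:=\langle w_J,\ \text{proper $J$-slices of $u$}\rangle
\]
of order $d$ such that $\|f(u',w)\|\le\|f(u,w)\|$ for all $f\in\cP$.
\end{lemma}

\begin{proof}
Let $e=\sum_\sigma e_\sigma\sigma$ be an idempotent as above with $eu=u$. Write $U_S$ for the variables belonging to $u$, and abbreviate $\|f(u,w)\|$ to $\|f\|$. For a tensor polynomial $f$ on $A$ and an injection $S\colon[d]\to A$, put
\[
\partial_Sf=\sum_{\sigma\in\fS_d}e_\sigma\,\frac{\partial f}{\partial U_{S\sigma^{-1}}}.
\]
This is a tensor polynomial on $A\setminus\im(S)$. Since the order drops, we may enlarge $\cP$ to a finite set closed under all the $\partial_S$.

\textit{Step 1: short steps do no harm.} Let $\delta$ be a tensor of order $d$ with $e\delta=\delta$, and let $i\colon A\to I$. Then $\delta(iS)=\sum_\sigma e_\sigma\delta(iS\sigma)$, so
\[
\sum_S\delta(iS)\frac{\partial}{\partial U_S}=\sum_S\delta(iS)\,\partial_S.
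\]
Taylor's formula therefore reads
\begin{equation}\label{eq:taylor}
f(u+\delta,w)(i)=\sum_{r\ge0}\frac1{r!}\sum_{S_1,\ldots,S_r}\delta(iS_1)\cdots\delta(iS_r)\,(\partial_{S_1}\cdots\partial_{S_r}f)(u,w)(i).
\end{equation}
Here only $S_1,\ldots,S_r$ with disjoint images contribute, and in the last factor $i$ is restricted to the complement of those images.

If $\|\partial_Sf\|=0$ for all $f\in\cP$ and all $S$, then \eqref{eq:taylor} with $\delta=-u$ shows that $u'=0$ works. Otherwise put
\[
\epsilon=\min\bigl\{\|f\|/\|\partial_Sf\| \;:\; f\in\cP,\ \|\partial_Sf\|\ne0\bigr\}.
\]
Then $\epsilon\|\partial_Sf\|\le\|f\|$ for all $f\in\cP$ and all $S$. Iterating gives $\epsilon^r\|\partial_{S_1}\cdots\partial_{S_r}f\|\le\|f\|$. By \eqref{eq:taylor} and the ultrametric inequality,
\[
e\delta=\delta\ \text{ and }\ \|\delta\|\le\epsilon\quad\Longrightarrow\quad\|f(u+\delta,w)\|\le\|f\|\ \text{ for all }f\in\cP.
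\]
It remains to find such a $\delta$ with $u+\delta\in\mathcal{R}_J$.

\textit{Step 2: the Newton step.} Choose $f$ and $S$ attaining the minimum. Relabel so that $A=[d]\sqcup A'$ and $S$ is the inclusion. Choose $j\colon A'\to I$ such that $b=(\partial_Sf)(u,w)(j)$ satisfies $|b|=\|\partial_Sf\|$, and let $J=\im(j)$. Then $|J|\le D-d$.

Let $p$ be the slice of $f(u,w)$ obtained by fixing the arguments in $A'$ at $j$. It has order $d$, and $\|p\|\le\|f\|$. The monomials of $f$ that contain a variable $U_\sigma$ with $\sigma\in\fS_d$ contribute $au$ to $p$, where
\[
a=\sum_\sigma a_\sigma\sigma\in F[\fS_d],\qquad a_\sigma=\frac{\partial f}{\partial U_\sigma}(u,w)(j).
\]
In every other monomial, each occurrence of $u$ has an argument in $A'$, and so becomes a proper $J$-slice. Hence
\[
p=au+z\qquad\text{with }z\in\mathcal{R}_J.
\]

Write $eae=\kappa e$ with $\kappa\in F$. Let $\tau\colon F[\fS_d]\to F$ extract the coefficient of the identity. Since $\tau$ is a trace,
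\[
\kappa\,\tau(e)=\tau(eae)=\tau(ae)=\sum_\sigma a_{\sigma^{-1}}e_\sigma=b.
\]
As $b\ne0$ and $\tau(e)$ is rational, $|\kappa|=|b|$. Put $\delta=-\kappa^{-1}ep$. Then $e\delta=\delta$ and $\|\delta\|\le\|f\|/|b|=\epsilon$. Finally, $ep=eaeu+ez=\kappa u+ez$, so $u+\delta=-\kappa^{-1}ez\in\mathcal{R}_J$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:elim}}

Call a finite list $\cG$ of bounded tensors \defn{sufficient} if it includes the members of $x$ and some tuple $y'$ in $\langle\cG\rangle$ satisfies \eqref{eq:better}. Let $\cG(J,d)$ consist of $x_J$ and those members of $y_J$ that have order $\le d$. The list $\cG(\varnothing,D)$ is sufficient, as it contains $y$. We want a sufficient list of the form $\cG(J,0)$, because $\langle\cG(J,0)\rangle=\langle x_J\rangle$.

Suppose that $\cG(J,d)$ is sufficient, with $d\ge1$. Use the idempotents to split the members of $y_J$ of order $d$ into primitive tensors $u_1,\ldots,u_m$, where $m\le D!\,k\,(|J|+1)^D$. Then
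\begin{equation}\label{eq:list}
\cG(J,d-1),\ u_1,\ldots,u_m
\end{equation}
is sufficient. If $m>0$, let $w$ be this list with $u_m$ omitted. There is a tuple $\theta$ of tensor polynomials such that $y'=\theta(u_m,w)$ satisfies \eqref{eq:better}. Since $x$ is part of $w$, the expressions $f(x,\theta(u_m,w))$ for $f\in\cP$ are tensor polynomials of order $\le D$ in $(u_m,w)$. Lemma~\ref{lem:step}, applied to these, gives a set $J'$ with $|J'|<D$ and a tensor $u'$ such that $\theta(u',w)$ also satisfies \eqref{eq:better}.

The tensor $u'$ is built from $J'$-slices of members of $w$ and proper $J'$-slices of $u_m$. A $J'$-slice of a member of $\cG(J,d-1)$ belongs to $\cG(J\cup J',d-1)$. A proper $J'$-slice of any $u_l$ is a linear combination of permutations of members of $y_{J\cup J'}$ of order $<d$. Therefore
\[
\cG(J\cup J',d-1),\ u_1,\ldots,u_{m-1}
\]
is sufficient. This list again has the form \eqref{eq:list}, so we can repeat the step. After $m$ steps we reach a sufficient list $\cG(J^+,d-1)$ with
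\[
|J^+|+1\le|J|+1+(D-1)m\le(D+1)!\,k\,(|J|+1)^D.
\]
Starting from $J=\varnothing$ and doing this for $d=D,\ldots,1$, we obtain a sufficient list $\cG(J,0)$ with
\[
|J|+1\le\bigl((D+1)!\,k\bigr)^{1+D+\cdots+D^{D-1}}\le\nu.
\]
This proves the theorem. \qed

\section{Image closures and uniformity}

\subsection{Curves in finite dimensions}

We need the classical curve selection lemma, with a bound.

\begin{lemma}\label{lem:bezout}
Let $W\subset\bA^m_\Omega$ be the zero set of polynomials of degree $\le D$, and let $g\colon\bA^m_\Omega\to\bA^s_\Omega$ be given by polynomials of degree $\le D$. Suppose $0\in\ol{g(W)}$. Then there are a smooth irreducible curve $C$ over a finite extension $\Omega'$ of $\Omega$, a point $c\in C(\Omega')$, and a map $\gamma\colon C\setminus\{c\}\to W$ such that $g\circ\gamma$ extends to $C$ with value $0$ at $c$, and the coordinates of $\gamma$ have poles of order $\le(D+1)^m$ at $c$.
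\end{lemma}

\begin{proof}
Such data over $\ol\Omega$ descend to a finite extension, so assume that $\Omega$ is algebraically closed. Choose an irreducible component $W_0$ of $W$ with $0\in\ol{g(W_0)}$. If $W_0$ is a point, take $\gamma$ constant. Otherwise let $\Gamma$ be the closure of the graph of $g|_{W_0}$ in $\bP^m\times\bP^s$, with its Segre embedding. Let $B\subsetneq\Gamma$ be the complement of the graph, a closed set. By properness, some $q\in\Gamma$ lies over $0\in\bA^s$.

A general linear space of codimension $\dim\Gamma$ meets $\Gamma$ in $\deg\Gamma$ points. None of them lies in $B$ or over another component of $W$. The Segre coordinates pull back to polynomials of degree $\le D+1$ on $\bA^m$, so these points give isolated solutions of a system of equations of degree $\le D+1$ in $m$ unknowns. They remain isolated solutions of $m$ general linear combinations of the equations. Thus $\deg\Gamma\le(D+1)^m$ by B\'ezout's inequality \cite[Example~12.3.1]{fulton}.

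If $\dim\Gamma\ge2$, take a hyperplane through $q$ that contains neither $\Gamma$ nor any positive dimensional component of $B\cap\Gamma$, and replace $\Gamma$ by a component through $q$ of the hyperplane section. The dimension drops by one and the degree does not increase. The new $\Gamma$ is not contained in $B$, since otherwise it would be one of the components we avoided. Repeating this, we may assume that $\Gamma$ is a curve.

Let $c$ be a point over $q$ on the normalization of $\Gamma$, and let $C$ be the complement of the points other than $c$ that lie over $B$. Projection to $\bP^m$ gives $\gamma$, and projection to $\bP^s$ extends $g\circ\gamma$. Each coordinate of $\gamma$ is a ratio of two Segre coordinates, so its pole order is at most $\deg\Gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Embed $\bA^{\umu}$ linearly in a tensor space $T$, and embed $X$ in a tensor space $T'$. Describe $Y$ and $\phi$ by finitely many tensor polynomials, using Proposition~\ref{prop:coords}. Let $D\ge1$ bound their orders and degrees, as well as the orders of the factors of $T$ and $T'$. Let $k\ge1$ bound the number of factors of $T$ and of $T'$. With $\nu$ as in Theorem~\ref{thm:elim}, put
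\begin{equation}\label{eq:bounds}
M=k\,D!\,(k\nu^D+1)^D,\qquad N=(D+1)^M.
\end{equation}
For fixed $D$, the number $M$ is a polynomial in $k$.

An \defn{approximation} of an $\Omega$-point $x$ of $T'$ is a bounded $L\lpp t\rpp$-point $y$ of $Y$, for some field extension $L/\Omega$, such that all entries of $\phi(y)-x$ lie in $tL\lbb t\rbb$. The theorem is the conjunction of the next two lemmas.

\begin{lemma}\label{lem:improve}
If an $\Omega$-point $x$ of $T'$ has an approximation, then it satisfies {\rm(a)} and {\rm(b)} of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
Let $y$ be an approximation, defined over $F=L\lpp t\rpp$. Apply Theorem~\ref{thm:elim} to $(x,y)$, taking for $\cP$ the equations of $Y$ and the tensor polynomials that compute the members of $\phi(y)-x$. The former have norm $0$ at $(x,y)$, and the latter have norm $<1$. We obtain an approximation $y'$ whose members lie in $\langle x_J\rangle_F$, with $|J|<\nu$.

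Let $E\subset T_\Omega$ be the linear space of tuples whose members lie in $\langle x_J\rangle_\Omega$. The list $x_J$ has at most $k\nu^D$ members, so by \S\ref{ss:poly} we have $E\cong\bA^m_\Omega$ with $m\le M$. The set $W=Y_\Omega\cap E$ is defined in $E$ by equations of degree $\le D$, and $y'$ is an $F$-point of $W$.

The entries of $\phi|_E-x$ are polynomials of degree $\le D$ on $E$. Let $g=(g_1,\ldots,g_s)$ be a basis of their $\Omega$-span. Then $g(y')\equiv0\pmod t$. If a polynomial $h$ over $\Omega$ vanishes on $g(W)$, then reducing $h(g(y'))=0$ modulo $t$ gives $h(0)=0$. Hence $0\in\ol{g(W)}$, and Lemma~\ref{lem:bezout} provides a map $\gamma\colon C\setminus\{c\}\to W$.

The entries of $\phi\circ\gamma-x$ are linear combinations of the $g_l\circ\gamma$, and the entries of $\gamma$ are linear combinations of its $m$ coordinates in $E$. This proves (b). Since $\gamma$ maps into $W$, statement (a) holds for the subspace $E\cap\bA^{\umu}_\Omega$.
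\end{proof}

\begin{lemma}
Every $\Omega$-point $x$ of $\ol{\im(\phi)}$ has an approximation.
\end{lemma}

\begin{proof}
We may assume that $\Omega$ is algebraically closed. We work over $\Omega$, as image closures commute with field extension. Let $\pi_n$ be the linear projection that replaces by zero every entry of a tensor having an index greater than $n$. It commutes with tensor polynomials, because every index occurs in every monomial. Hence $\pi_n$ maps $Y$ into $Y_n=Y\cap\pi_n(T)$, and $\pi_n(x)\in\ol{\phi(Y_n)}$.

The space $\pi_n(T)$ is finite dimensional. Lemma~\ref{lem:bezout}, followed by expansion in a uniformizer, therefore gives an approximation of $\pi_n(x)$. By Lemma~\ref{lem:improve}, there is then an approximation $y_n$ of $\pi_n(x)$ with all entries in $t^{-N}\Omega\lbb t\rbb$, where $N$ does not depend on $n$.

Let $R=\prod_{n\ge1}\Omega$, and let $L\supset\Omega$ be the quotient of $R$ by a maximal ideal containing all finitely supported sequences. Collecting coefficients, regard $(y_n)_{n\ge1}$ as one tuple of tensors over $R\lpp t\rpp$, with entries in $t^{-N}R\lbb t\rbb$. Its image $y$ over $L\lpp t\rpp$ is bounded and satisfies the equations of $Y$. The entries of $\phi(y)$ lie in $L\lbb t\rbb$, and $\phi(y)$ reduces modulo $t$ to the class of $(\pi_n(x))_{n\ge1}$. This class is $x$, since each entry of $\pi_n(x)$ agrees with that of $x$ for large $n$.
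\end{proof}

\section{Existence of curves}\label{s:curves}

Let $X\subset T$ be an affine $\GL$-variety and let $h\in K[X]$. For large $n$, the function $h$ is fixed by the subgroup $G(n)\cong\GL$ that acts only on the basis vectors after the first $n$. For this subgroup $T$ is again a tensor space, as one sees by expanding $(K^n\oplus\bV)^{\otimes d}$. Thus
\begin{equation}\label{eq:loc}
X[1/h]=\{(z,s)\in X\times\bA^1: s\,h(z)=1\}\subset T\times\bA^1
\end{equation}
is an affine $\GL$-variety for $G(n)$. Theorem~\ref{thm:main} therefore applies to $G(n)$-equivariant maps from $X[1/h]$ to affine $\GL$-varieties.

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
The variety $X$ is open in an irreducible affine $\GL$-variety $X'$. Choose $h\ne0$ with $X'[1/h]\subset U$, and apply Theorem~\ref{thm:main}(b) to the dominant map $X'[1/h]\to X'$. The resulting map $C\to X'$ sends $c$ to $x$ and the rest of $C$ into $U$.
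\end{proof}

The same device handles quasi-affine sources.

\begin{corollary}\label{cor:qa}
Let $\phi\colon Y\to X$ be a morphism of quasi-affine $\GL$-varieties, and let $x$ be an $\Omega$-point of $\ol{\im(\phi)}$. Then $x=\lim_{t\to0}\phi(y(t))$ for some $\Omega'\lpp t\rpp$-point $y(t)$ of $Y$, with $\Omega'/\Omega$ finite, whose pole order is bounded on each finite length polynomial subrepresentation of $\Gamma(Y,\mathcal{O}_Y)$.
\end{corollary}

\begin{proof}
We may enlarge $X$ to an affine $\GL$-variety, and replace $Y$ by an irreducible component whose image closure contains $x$. Then $Y$ is open in an irreducible affine $\GL$-variety $Y'$. Choose $h\ne0$ with $Y'[1/h]\subset Y$. Restricting $\phi$ to this dense subset does not change the image closure, so Theorem~\ref{thm:main}(b) gives $y(t)$. A subrepresentation as in the statement has finite length for $G(n)$. Its elements are thus polynomials of bounded degree in the coordinates \eqref{eq:loc} of $Y'[1/h]$, which bounds their pole orders.
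\end{proof}

\section{De-bordering}\label{s:deborder}

In this section $K$ and $\Omega$ are algebraically closed. Let $Z\subset\bA^{\umu}$ be a finite union of locally closed $\GL$-stable subsets, and assume that $Z$ is stable under scalar multiplication. Write $rZ$ for the image of $Z^r$ under addition. The next result is \cite[Theorem~8.3]{bdes2} with a polynomial bound.

\begin{theorem}\label{thm:deborder}
There is a polynomial $\Phi$, depending only on $Z$, such that every $\Omega$-point $x$ of $\ol{rZ}$ is a sum of at most $\Phi(r)$ $\Omega$-points of $Z$.
\end{theorem}

\begin{proof}
Choose finitely many subsets $Y_1,\ldots,Y_p$ of $Z$ of the form $X[1/h]$ whose union is dense in $Z$. By \eqref{eq:loc}, they are affine $\GL$-varieties for a common $G(n)$. The point $x$ lies in the image closure of the addition map $\phi$ on some product $Y=Y_{a_1}\times\cdots\times Y_{a_r}$. For these maps we can take $D$ independent of $r$, and $k$ linear in $r$. So $M$ in \eqref{eq:bounds} is a polynomial in $r$.

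Let $E$ be as in Theorem~\ref{thm:main}(a). Since $\phi$ is the restriction of a linear map, the images of the $\Omega$-points of $Y_\Omega\cap E$ span a linear space of dimension $\le M$. This space is closed, so it contains $x$. Hence $x$ is a linear combination of at most $M$ of these images, each a sum of $r$ points of $Z$. We can take $\Phi(r)=rM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
The inverse limit of the $Z(K^n)$ along the coordinate projections is a closed $\GL$-subvariety $Z$ of $\bA^{(d)}$. It is stable under scalars, because $a\cdot\mathrm{id}_V$ acts on $\Sym^d(V)$ by $a^d$. It contains $Z(K^n)$, and $\pi_n$ retracts it onto $Z(K^n)$.

Take $V=K^n$, so that $x\in\ol{rZ}$ and $\pi_n(x)=x$. The bound on the rank follows by applying $\pi_n$ to the decomposition in Theorem~\ref{thm:deborder}. Next, Theorem~\ref{thm:main}(b) for the addition map on $Z^r$ gives $K\lpp t\rpp$-points $y_1(t),\ldots,y_r(t)$ of $Z$ whose sum tends to $x$. Their poles have order at most $N\le2^{DM}$, where again $D$ is independent of $r$ and $M$ is a polynomial in $r$. Put $s=N$ and $z_i(t)=t^N\pi_n(y_i(t))$, and enlarge $\Phi$ so that $\Phi(r)\ge DM$.
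\end{proof}

\end{document}
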